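\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rank}{rank}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1. #2.} }

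\title[Thompson's conjecture over the integers]
{Thompson's Conjecture for Integral Special Linear Groups of Odd Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n$ be a sufficiently large odd integer. We prove that $\SL_n(\Z)$ is the square of a conjugacy class if and only if $n$ is not a prime power. The class is explicit: every integral matrix of determinant one is then a product of two conjugates of the permutation matrix of an $n$-cycle. When $n$ is a power of a prime $p$, a $p$-adic obstruction rules out every class, and the cube of the class of the $n$-cycle is the whole group.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Thompson's conjecture asks for a conjugacy class $C$ with $C^2=G$ in each finite non-abelian simple group $G$ \cite{AH}. If such a class exists, then every element is a commutator. So the conjecture implies that of Ore, proved in \cite{LOST}. It demands much more, since one class has to serve for all elements at once.

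The model case is the classical fact that every even permutation of $n$ points is a product of two $n$-cycles; see Bertram \cite{Be}. For linear groups over fields, the role of the $n$-cycles is played by cyclic similarity classes, whose products were studied by Lev \cite{Lev} and Nielsen \cite{Ni}. Ellers and Gordeev \cite{EG} treated the groups of Lie type over fields with more than eight elements, and Larsen and Tiep \cite{LT1,LT2} treated all sufficiently large groups. Recently Liao, Wang and Zhang \cite{LWZ} have dealt with the remaining small fields.

The natural next case is that of arithmetic groups of higher rank. For odd $n\ge3$ the group $\SL_n(\Z)$ is perfect and has trivial centre. A class whose square is $\SL_n(\Z)$ has the same property in all the quotients $\SL_n(\Z/m\Z)$ simultaneously. Character sums are not available here, and a conjugacy class is not determined by congruence conditions, because ideal classes intervene. Newman \cite{Ne} bounded the commutator width of $\SL_n(\Z)$ by $O(\log n)$. The published results closest to our problem are the following.

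\begin{theorem}[Dennis--Vaserstein \cite{DV}; Carter--Keller--Paige, see \cite{Mo}]
For large $n$, every element of $\SL_n(\Z)$ is a product of six commutators. For $n\ge3$, every noncentral conjugacy class of $\SL_n(\Z)$ boundedly generates a subgroup of finite index.
\end{theorem}

Avni and Meiri \cite{AM} bounded the width of every word in $\SL_n(\Z)$. Commutators in $\SL_n(\Z_p)$ were studied by Avni, Gelander, Kassabov and Shalev \cite{AGKS}.

In this paper we decide Thompson's problem for $\SL_n(\Z)$ in all large odd degrees. Let $\cc$ be the permutation matrix of an $n$-cycle, and let $C$ be its conjugacy class in $\SL_n(\Z)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that the following hold for every odd $n\ge n_0$.
\begin{enumerate}
\item[(a)] If $n$ is not a prime power, then
\[
C^2=\SL_n(\Z).
\]
\item[(b)] If $n$ is a power of a prime $p$, then $\SL_n(\Z)$ is not the square of any conjugacy class. However, $C^2$ contains every element whose reduction modulo $p$ has minimal polynomial of degree at least three, and $C^3=\SL_n(\Z)$.
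\end{enumerate}
\end{theorem}

We make no claim for even $n$, where $\det\cc=-1$, and we have not tried to make $n_0$ small.

Given $A$, we look for $Y\in C$ with $AY\in C$. Two rows of $Y$ are enough to control the characteristic polynomials of $Y$ and $AY$. This reduces the problem to prescribing the ideals of maximal minors of two matrix pencils. We solve that problem over every $\Z_p$, with a solution in a special position (Section~\ref{sec:local}). Strong approximation then takes care of one pencil. The other is governed by a pair of polynomials whose values at $0$ and $\infty$ are prescribed. The special position leaves room for a matrix in $\SL_2(\Z[s])$ of bounded degree, and we use it to correct these two values (Section~\ref{sec:global}).

The correcting matrix is constructed in Section~\ref{sec:paths}. The construction adapts Vaserstein's polynomial parametrization of $\SL_2(\Z)$ \cite{Va}, which builds on the work of Carter and Keller \cite{CK}. Some arithmetic input of this kind is unavoidable, since $\SL_n(\mathbb C[x])$ has infinite commutator width \cite{DV}.

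\section{Preliminaries}

Throughout, $n\ge3$ is odd, $f=t^n-1$ and $\Psi=f/(t-1)$. We write $\chi(Y)$ for the characteristic polynomial of $Y$, and $\Nm$ for the norm of a finite free algebra. Vectors are columns and linear forms are rows.

Since $\det(-1)=-1$, the class $C$ is a full $\GL_n(\Z)$-class, and $C=C^{-1}$. It consists of the matrices that make $\Z^n$ a free module of rank one over $\Z[t]/(f)$. A matrix over $\Z_p$ is $\GL_n(\Z_p)$-conjugate to $\cc$ if and only if it has characteristic polynomial $f$ and is cyclic modulo $p$.

\subsection{Strong approximation and norms}

\begin{theorem}[{Cao--Liang--Xu \cite[Theorem 1.1]{CLX}}]\label{thm:SA}
Let $\mathcal G$ be a product of special linear groups and affine spaces. Let $S$ be a finite set of primes and $R=\Z[1/S]$. Let $\mathcal U\subseteq\mathcal G_R$ be open, with complement of codimension at least two in the generic fibre. Suppose that $\mathcal U(\F_p)\ne\varnothing$ for all $p\notin S$. Then $\mathcal U(R)$ is dense in $\prod_{p\in S}\mathcal G(\Q_p)$.
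\end{theorem}

The cited theorem concerns quasi-split simply connected groups. To include a factor $\mathbb A^j$, pull back along the smooth map $\SL_{j+1}\to\mathbb A^j$ given by $j$ entries of the first column. This map is onto on points over every field.

\begin{lemma}\label{lem:norm}
The image of the homomorphism
\[
(\Z_p[t]/(f))^\times\to\Z_p^\times\times\Z_p^\times,\qquad \theta\mapsto(\theta(1),\Nm(\theta\bmod\Psi)),
\]
contains $\Z_p^\times\times(1+p\Z_p)$. The homomorphism is onto unless $n$ is a power of $p$.
\end{lemma}

\begin{proof}
If $p\nmid n$, the algebra is a product of unramified extensions of $\Z_p$, and the claim is clear. Let $p\mid n$. For $j$ prime to $n$, Swan's element $1+t+\dots+t^{j-1}$ \cite{Sw} maps to $(j,1)$, and these $j$ are dense in $\Z_p^\times$. As $a$ runs over $p\Z_p$, the norm $\Psi(a)$ of $t-a$ runs over $1+p\Z_p$. If $n$ is not a power of $p$, then $\Psi\bmod p$ has an irreducible factor whose multiplicity is a power of $p$. Hence the norm is then onto modulo $p$.
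\end{proof}

\subsection{Pencils}
The rest of this section is linear algebra familiar from control theory; the normal form is due to Brunovsk\'y \cite{Br}. Let $R$ be a principal ideal domain, possibly a field.

Let $M$ be a free $R$-module of rank $\nu\ge2$ with a volume form. Let $\pi\colon M\to M'$ be a surjection whose kernel is generated by a primitive vector $v$. A \emph{lift} of $X\in\Hom(M,M')$ is an endomorphism $\tilde X$ of $M$ with $\pi\tilde X=X$. Two lifts differ by $v\tau$ with $\tau\in M^*$. Put
\[
K(t)=\adj(t-\tilde X)\,v,\qquad \Delta(X)=\det(v,\tilde Xv,\dots,\tilde X^{\nu-1}v).
\]
Neither depends on the lift, and
\begin{equation}\label{eq:pole}
\chi(\tilde X+v\tau)=\chi(\tilde X)-\tau K(t).
\end{equation}
Let $I(X)\subseteq R[t]$ be the ideal generated by the coordinates of $K$. It is the ideal of maximal minors of the pencil $t\pi-X$. Equivalently, it is the Fitting ideal of $M/R[t]v$, where $t$ acts as $\tilde X$. In particular $\chi(\tilde X)\in I(X)$. We call $X$ \emph{regular} if $\Delta(X)$ is a unit, that is, if $I(X)=R[t]$.

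\begin{lemma}\label{lem:pole}
Suppose that $I(X)=(\ell,t-\zeta)$ with $\ell,\zeta\in R$ and $\ell\ne0$. Then the coordinates of $K$ span $\{h\in I(X):\deg h<\nu\}$ over $R$. In particular, if $X$ is regular, they form a basis of the polynomials of degree less than $\nu$.
\end{lemma}

\begin{proof}
Choose a basis beginning with $v$ in which $\tilde X$ is upper Hessenberg, with subdiagonal $h_1,\dots,h_{\nu-1}$. The $j$th coordinate of $K$ is $h_1\cdots h_{j-1}\chi_{\nu-j}$, where $\chi_i$ is the characteristic polynomial of the trailing $i\times i$ block. Modulo $h_j$ all coordinates are divisible by $\chi_{\nu-j}$. Hence $h_1,\dots,h_{\nu-2}$ are units and $I(X)=(h_{\nu-1},\chi_1)$. Up to units, the coordinates are therefore $\ell$ and monic polynomials of degrees $1,\dots,\nu-1$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $R=\F_p$ and let $\pi_1,\pi_2\colon M\to M'$ be two surjections. Let $D\subset M$ be a line different from both kernels. Then some $X$ with kernel $D$ is regular for both $\pi_1$ and $\pi_2$.
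\end{lemma}

\begin{proof}
Fix $\pi=\pi_i$. By \eqref{eq:pole} a regular $X$ has a unique nilpotent lift. So the regular maps correspond to the bases beginning with $v$, and there are $p^{\nu-1}|\GL_{\nu-1}(p)|$ of them. They are surjective. By symmetry their kernels are equidistributed among the $(p^\nu-p)/(p-1)$ lines other than $\ker\pi$. Hence, among the surjections with kernel $D$, the proportion of regular ones is $p^{\nu-1}(p-1)/(p^\nu-p)>1/2$.
\end{proof}

\subsection{Balanced triples}
Let $N$ be a free $R$-module of odd rank $d=2k+1\ge5$ with a volume form. A \emph{triple} $(Z;w,x)$ consists of an endomorphism and two vectors of $N$. It defines a map
\[
\iota\colon R[t]^2\to N,\qquad (h_1,h_2)\mapsto h_1(Z)w+h_2(Z)x.
\]
The triple is \emph{balanced} if, modulo every maximal ideal, $\iota$ is onto and is injective on pairs of degree less than $k$. This property is unchanged when $Z$ is replaced by $Z+w\tau'+x\tau$, or $x$ by an element of $x+Rw$.

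Suppose the triple is balanced. Then $\ker\iota$ contains columns $F_i=\sum_jF_{i,j}t^j$ of degrees $d_1=k$ and $d_2=k+1$ whose leading coefficients form a basis of $R^2$. They are unique up to multiplying by units $\mu_1,\mu_2$ and adding $(c_0+c_1t)F_1$ to $F_2$. Define
\begin{equation}\label{eq:horner}
e_{i,0}=\iota F_{i,d_i},\qquad e_{i,j+1}=Ze_{i,j}+\iota F_{i,d_i-1-j}.
\end{equation}
Then $e_{i,d_i}=0$, and the $e_{i,j}$ with $j<d_i$ form a basis of $N$. Scaling the columns multiplies the determinant of the leading coefficients by $\mu_1\mu_2$, and the volume of this basis by $\mu_1^k\mu_2^{k+1}$. So there is a unique scaling for which both equal one.

With this scaling, call the second row $y=(\alpha,\beta)$ of $(F_1,F_2)$ the \emph{row} of the triple. It is well defined up to
\begin{equation}\label{eq:U}
\beta\mapsto\beta+(c_0+c_1t)\alpha.
\end{equation}
We regard $\alpha$ and $\beta$ as binary forms of degrees $k$ and $k+1$, and write $y(\infty)$ for the vector of leading coefficients. Reading \eqref{eq:horner} as a definition of $Z$, we see that every $y$ with $y(\infty)$ primitive is the row of a triple.

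For any triple put $\Delta=\det(w,Zw,\dots,Z^{d-1}w)$. Suppose that $R$ is a field and $\Delta\ne0$. Let $\omega$ be the last coordinate function of this basis, and define the \emph{moment functional}
\[
\xi(h)=\omega(h(Z)x),\qquad \deg h\le d-2 .
\]

\begin{lemma}\label{lem:triple}
\begin{enumerate}
\item[(a)] Over an algebraically closed field, the unbalanced triples have codimension at least two.
\item[(b)] For a balanced triple, replacing $Z$ by $Z+x\tau$ subtracts $\tau(e_{i,j})$ from the coefficient of $t^{d_i-1-j}$ in the $i$th entry of $y$. The two vectors $e_{i,d_i-1}$ span $Z^{-1}(Rw+Rx)$.
\item[(c)] For a balanced triple, $N/R[t]w\cong R[t]/(\alpha,\beta)$ and $\Delta=\pm\Res(\alpha,\beta)$, with a universal sign. If $R$ is a field and $\Delta\ne0$, then
\[
\xi(h)=\sum_{\alpha=0}\res\frac{h\,dt}{\alpha\beta},
\]
the sum being over the zeros of the form $\alpha$ on $\mathbb P^1$.
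\item[(d)] Suppose that two triples over a field have the same $\Delta\neq0$ and the same $\xi$. If one is balanced, then so is the other, and they have the same row.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Noncyclic matrices have codimension three, so fix a cyclic $Z$. If $\iota$ is not onto, then $w$ and $x$ lie in one of finitely many hyperplanes. Now consider a relation $(h_1,h_2)$ of degree less than $k$ for which $\gcd(h_1,h_2,\chi(Z))$ has degree $j$. Up to scalars it depends on $2k-1-2j$ parameters, and it imposes $d-j$ conditions on $(w,x)$. In both cases the codimension is at least two.

(b) This is immediate from \eqref{eq:horner}.

(c) The columns $F_i$ generate $\ker\iota$, which gives the first claim. Thus $\Delta$ and $\Res(\alpha,\beta)$ are integral polynomial functions of $(F_1,F_2)$ with the same zeros over every field. The resultant is irreducible, and both functions are multiplied by $c^d$ when $(w,x)$ is replaced by $(cw,c^{-1}x)$. So they agree up to sign.

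For the last formula we may assume that the $F_i$ are generic. Write $F_1=(\phi,\alpha)^T$. Then $x=-(\phi/\alpha)(Z)w$, and $\chi=\chi(Z)\equiv\phi\beta\pmod\alpha$. Hence $\xi(h)$ is the sum of the residues of $-h\phi\,dt/(\alpha\chi)$ at the zeros of $\chi$. This form is regular at $\infty$, so the residue theorem gives the formula.

(d) Replacing $Z$ by $Z+w\tau'$, or $x$ by $x+cw$, changes none of $\Delta,\xi,y$. So we may assume that $Z$ is nilpotent. Then $\xi$ lists all but the first coordinate of $x$ in the basis $(Z^jw)$, and $\Delta$ is the volume of that basis.
\end{proof}

\section{Polynomial paths in \texorpdfstring{$\SL_2$}{SL2}}\label{sec:paths}

Call $G\in\SL_2(\Z[s])$ \emph{dominant of degree $L$} if $G_{11}$ has degree $L$ and leading coefficient $\pm1$, and the other entries have smaller degree. Products of dominant matrices are dominant; this monoid appears in \cite{Ca}. Let $\Gamma(Q)$ denote the principal congruence subgroup of level $Q$ in $\SL_2(\Z)$.

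\begin{proposition}\label{prop:path}
There is a dominant matrix $G_0$, of some degree $L$, with $G_0(0)=G_0(1)=1$ and with the following property. For every even $Q>0$ and all $B_0,B_1\in\Gamma(Q^2)$, there is a dominant $G$ of degree $L$ such that
\[
G\equiv G_0\pmod Q,\qquad G(0)=B_0,\qquad G(1)=B_1 .
\]
\end{proposition}

The essential point is that $G_0$ and $L$ do not depend on $Q$.

\subsection{Five polynomial families}
For a column $r=(r_1,r_2)^T$ put $T(r)=1+r\,(-r_2,r_1)$, and let $J=\mat01{-1}0$. Take $\eta=\pm1$, a scalar variable $e$ and a variable $2\times2$ matrix $U$. Let $r,r'$ be the columns of $\eta+eU$, and put $\delta=\diag(e,1)$. Following Vaserstein \cite{Va}, define
\[
\Phi_\eta(e,U)=\delta\,T(r)T(r')T(r)J^{-1}\,\delta^{-1}.
\]
The product between $\delta$ and $\delta^{-1}$ is congruent to $1$ modulo $e$. So $\Phi_\eta$ is a polynomial map to $\SL_2$, defined over $\Z$. For $W\in\SL_2$ we have $WT(r)W^{-1}=T(Wr)$ and $JW^{-1}J^{-1}=W^T$. Therefore
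\begin{equation}\label{eq:Phi}
\Phi_\eta(e,U)=\delta\,WW^T\delta^{-1}\qquad\text{if }W=\eta+eU\in\SL_2 .
\end{equation}

We use five families, each with a base point at which its value is $1$:
\begin{itemize}
\item the elementary matrices $x_{12}(z)$ and $x_{21}(z)$, with base point $z=0$;
\item $\Phi_1$, once with base point $(0,0)$ and once with base point $(1,0)$;
\item $\Phi_{-1}$, with base point $(e,U)=(1,2I)$.
\end{itemize}
Let $\mathcal E_Q$ consist of their values at the integer points congruent to the base point modulo $Q$, together with the inverses of these values.

\begin{lemma}\label{lem:arith}
There is an absolute constant $k_0$ such that, for every even $Q>0$, each element of $\Gamma(Q^2)$ is a product of at most $k_0$ elements of $\mathcal E_Q$.
\end{lemma}

\begin{proof}
We follow the scheme of \cite{CK,Va}, keeping every parameter in its residue class. Let $\Gamma^*\supseteq\Gamma(Q^2)$ be the group of all $\mat abcd\in\Gamma(Q)$ with $a\equiv d\equiv1\pmod{Q^2}$. Write $B\sim B'$ if $B$ is obtained from $B'$ by multiplying on both sides by an absolutely bounded number of elements of $\mathcal E_Q$.

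Every coprime pair $(a,b)$ with $a\equiv1\pmod{Q^2}$ and $Q\mid b$ is the first row of an element of $\Gamma^*$. This element is unique up to a left factor $x_{21}(Qz)$, so we may apply $\sim$ to such pairs. For $z\in\Z$ we have
\begin{equation}\label{eq:elem}
(a,b)\sim(a,b+Qza),\qquad (a,b)\sim(a+Qzb,b).
\end{equation}
By \eqref{eq:Phi} with $e=1$, we have $BB^T\in\mathcal E_Q$ for $B\in\Gamma^*$. Thus $B^T\sim B^{-1}$.

\step1{Removing a square}
\emph{We have $(a,be^2)\sim(a,b)$ if either $0\ne e\equiv0\pmod Q$ and $a\equiv1\pmod{Qe}$, or $e\equiv1\pmod Q$ and $a\equiv-1\pmod e$.}

Choose $W=\mat a{be}{ce}d\in\SL_2(\Z)$ with $Q\mid c$. In the first case $W=1+eU$ with $U\equiv0\pmod Q$. In the second, $W=-1+eU$ with $U\equiv2I\pmod Q$. Put $B=\mat a{be^2}cd$ and $B'=\mat ab{ce^2}d$. By \eqref{eq:Phi}, $BB'^T\in\mathcal E_Q$. Since also $B'B'^T\in\mathcal E_Q$, we get $B\sim B'$.

\step2{Removing a factor}
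\emph{We have $(a,be)\sim(a,b)$ if either $a=1+eh$ with $Q^2\mid h$, or $a=-1+eh$ with $h\equiv1\pmod{Q^2}$.}

We may assume $a\ne1$, so that $h\ne0$. By Dirichlet's theorem and \eqref{eq:elem}, we may assume that $b=Q\ell$, where $\ell\nmid Q$ is a prime with $\ell\equiv1\pmod{8h}$. Then $h$ and $-h$ are nonzero squares modulo $\ell$. By \eqref{eq:elem}, applied to both pairs, we may change $h$ by any multiple of $Q^2\ell$. So we may assume that $h=-x^2$ with $0\ne x\equiv0\pmod Q$ in the first case, and that $h=x^2$ with $x\equiv1\pmod{Q^2}$ in the second. Step 1 now gives
\[
(a,be)\sim(a,bex^2)=(a,b\mp ab)\sim(a,b).
\]

\step3{Even powers}
\emph{If $B=\mat abcd\in\Gamma^*$ and $j\ge1$, then $B^{2j}\sim(a^{2j},b)$.}

Let $e=\tr B$. The first row of $B^2$ is $(ea-1,eb)$, and $ea-1=a^2+bc$. So $B^2\sim(a^2,b)$ by Step 2 and \eqref{eq:elem}.

By Cayley--Hamilton, $B^j=g'+gB$ with $g,g'\in\Z$. Its diagonal entries satisfy $a_j-d_j=g(a-d)$ and $a_jd_j=1+g^2bc$. Hence $a_j^2\equiv1\pmod{Q^2g}$. Also $a_j\equiv a^j\pmod{bc}$. Applying the previous paragraph to $B^j$, and then Step 2 and \eqref{eq:elem}, we obtain
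\[
B^{2j}\sim(a_j^2,gb)\sim(a_j^2,b)\sim(a^{2j},b).
\]

\step4{Conclusion}
We show that every pair satisfies $(a,b)\sim1$. We may assume $b\ne0$ and $a<0$. Then $|a|\equiv3\pmod4$, so one of $\pm b/Q$ has Jacobi symbol $1$ modulo $|a|$. By Dirichlet's theorem we may assume that $b=\pm Q\ell$, where $\ell\nmid Q$ is a prime with $(\frac\ell{|a|})=1$. By quadratic reciprocity, $a$ is a square modulo $\ell$. Choose $x\equiv1\pmod{Q^2(\ell-1)}$ with $x^2\equiv a\pmod\ell$.

Complete $(x,b)$ to a matrix $B\in\Gamma^*$. By Dirichlet's theorem again, we may take its lower left entry to be $Q\ell'$, where $\ell'\nmid Q$ is a prime with $\ell'\equiv-1\pmod{\ell-1}$. Then $\gcd(\ell-1,\ell'-1)=2$. Write $2=j-j'$, where $j$ and $j'$ are positive multiples of $\ell-1$ and $\ell'-1$ respectively. By Step 3 and Fermat's theorem, $B^j\sim1$ and $B^{-j'}\sim(B^T)^{j'}\sim1$. Hence $(a,b)\sim(x^2,b)\sim B^2\sim1$.
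\end{proof}

\subsection{Proof of Proposition~\ref{prop:path}}
Form the product of the five families and their inverses, repeated $k_0$ times with independent variables. By Lemma~\ref{lem:arith}, each $B_i$ is a value of this product at a point congruent to the base point modulo $Q$. For each variable substitute the linear polynomial in $s$ that takes the two required values at $s=0$ and $s=1$. Add $s^2-s$ to each of the variables $e,U_{11},U_{22}$. Modulo $Q$ the resulting factors do not depend on $B_0$ and $B_1$.

In a factor $\Phi_\eta$, the polynomials $r_1$ and $\det(r,r')$ are monic of degrees $4$ and $8$. The $(1,1)$ entry equals $-r_1^2\det(r,r')^2$ plus terms of lower degree. Thus every factor has entries of degree at most $26$, and has a diagonal entry of fixed degree with leading coefficient $\pm1$.

Put $h=(s^2-s)^{14}$. If that diagonal entry of a factor $\Phi$ is $\Phi_{22}$, then $x_{12}(h)\Phi\,x_{21}(h)$ is dominant. If it is $\Phi_{11}$, first replace $\Phi$ by $x_{21}(h)\Phi\,x_{12}(h)$ and then do the same. These changes do not affect the values at $0$ and $1$. Let $G$ be the product of the dominant factors so obtained, and let $G_0$ be the same product formed from the base points. \qed

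\section{Reduction to pencils and local solutions}\label{sec:local}

Fix $A\in\SL_n(\Z)$, and assume from now on that $n$ is large.

\subsection{Matrices close to a scalar}

\begin{lemma}\label{lem:rankone}
If $\rank(A-\lambda)\le1$ for some $\lambda\in\overline\Q$, then $A\in C^2$.
\end{lemma}

\begin{proof}
Here $\lambda=\pm1$. Identify $\Z^n$ with $\Lambda=\Z[t]/(f)$ and $\cc$ with multiplication by $t$.

If $\lambda=1$, then $A$ is the identity or a transvection. So it is conjugate to $1+j(t-1)^2\epsilon$ for some $j\in\Z$, where $\epsilon$ is the linear form $\theta\mapsto\theta(1)$. This matrix equals $\cc\cdot g\cc^{-1}g^{-1}$ for $g=1+j(t-1)\epsilon$.

If $\lambda=-1$, then $A$ is an involution whose fixed lattice has rank one. There are two such classes. For $A=\diag(1,-1,\dots,-1)$, the signed cycle $A\cc$ lies in $C$. The other class contains $A=-1+x\phi$, where $x=1+t$ and $\phi(\theta)$ is the coefficient of $1$ in $(1-t+\dots+t^{n-1})\theta$. Here $(A\cc)^jx=(-t)^jx$ for $j<n$, and $(A\cc)^nx=x$. So, for the module structure defined by $A\cc$, the vector $x$ generates a free $\Lambda$-module of index two. Since $n$ is odd, the only $\Lambda$-lattice containing $\Lambda$ with index two is $(1+t)^{-1}\Lambda$. It is free, so $A\cc\in C$.
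\end{proof}

\subsection{The two pencils}
Assume now that $\rank(A-\lambda)\ge2$ for all $\lambda$. Write $A=a+qA_1$ with $a\in\Z$, with $A_1$ integral, and with $q\ge1$ maximal. Then $a^n\equiv1\pmod q$, and $A_1$ is nonscalar modulo every prime. Call $A$ \emph{quadratic} if its minimal polynomial over $\Q$ has degree two.

The eigenspaces of $A$ have codimension at least two. So Theorem~\ref{thm:SA} provides $z\in\Z^n$ with the following properties.
\begin{enumerate}
\item[(Z1)] The vectors $z,A_1z$ are independent modulo every prime.
\item[(Z2)] The vectors $z,Az,A^2z$ are independent over $\Q$, unless $A$ is quadratic. They are independent modulo each $p\mid n$ for which $A\bmod p$ has minimal polynomial of degree at least three.
\item[(Z3)] The span of $z,Az$ does not contain the image of any $A-\lambda$.
\end{enumerate}
For (Z3) it suffices to keep $z$ out of the image of $A-\lambda$ when that image has dimension two.

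Let $M_0=\Z^n/\Z z$. Let $u_0\in M_0$ be the image of $A_1z$, and let $v_0$ be a primitive vector proportional to the image of $A^{-1}z$. The identity and $A^{-1}$ induce surjections
\[
\pi_1,\pi_2\colon M_0\to M_0/\Z v_0,\qquad \ker\pi_1=\Z v_0,\quad\ker\pi_2=\Z u_0 .
\]
For a map $\hat X\colon M_0\to M_0/\Z v_0$, over any of our rings, let $K_i,I_i,\Delta_i$ be its invariants with respect to $\pi_i$.

A matrix $Y$ with $Yz=z$ induces an endomorphism $\bar Y$ of $M_0$, and hence a map $\hat X=\pi_1\bar Y$. In a basis beginning with $z$, the matrix $AY$ has lower left block $qu_0$, and its lower right block is a lift of $\hat X$ for $\pi_2$. For $\tau\in M_0^*$ it follows that
\begin{equation}\label{eq:second}
\begin{gathered}
\chi(A(Y+z\tau))=\chi(AY)-qt\,\tau K_2(t),\\
\det(z,AYz,\dots,(AY)^{n-1}z)=q^{n-1}\Delta_2(\hat X).
\end{gathered}
\end{equation}

Work over a field in which $q\ne0$, and suppose that $\Delta_1\Delta_2\ne0$. By \eqref{eq:pole}, \eqref{eq:second} and Lemma~\ref{lem:pole}, there is a unique matrix $Y=Y(\hat X)$ that induces $\hat X$ and satisfies
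\[
Yz=z,\qquad\chi(\bar Y)=\Psi,\qquad\chi(AY)=f .
\]
(The constant term of $\chi(AY)$ is automatically correct.) This matrix is a regular function of $\hat X$. We call a point $\hat X$ over $\Q_p$ \emph{admissible} if $\Delta_1\Delta_2\ne0$ and both $Y(\hat X)$ and $AY(\hat X)$ are $\GL_n(\Z_p)$-conjugate to $\cc$. This is an open condition.

We shall need two pencils with distinct kernels $\Z v$ and $\Z u$. If $A$ is not quadratic, put
\[
M=M_0,\qquad v=v_0,\qquad u=u_0,\qquad X=\hat X .
\]
If $A$ is quadratic, then $u_0=\pm v_0$, and $A$ acts on $M=M_0/\Z v_0$. In this case we put $v=\hat Xv_0\in M$ and $u=Av$. The vector $v$ will be fixed once and for all, primitive and independent of $u$. Then $\hat X,\pi_1,\pi_2$ induce maps $X,\pi_1,\pi_2\colon M\to M/\Z v$, and the last two have kernels $\Z v$ and $\Z u$. Giving $\hat X$ amounts to giving $X$ and one further row. The ideals $I_i$ of $X$ and of $\hat X$ are equal, and so are the $\Delta_i$ for suitable orientations.

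Let $\nu=\rank M$. Choose $r\in\{1,2\}$ so that $d=\nu-r=2k+1$ is odd; thus $n-4\le d\le n-2$. Let $\tilde X$ be a lift of $X$ for $\pi_1$. Suppose that $v,\dots,\tilde X^rv$ are part of a basis, and let $W$ be the span of $v,\dots,\tilde X^{r-1}v$. The \emph{triple of $X$} is defined on $N=M/W$, with the induced volume form, by
\[
w=\tilde X^rv,\qquad x=\tilde Xu,\qquad Z\equiv\tilde X\pmod w .
\]
It has $\Delta=\Delta_1(X)$. If it is balanced, then its row does not depend on the choices and generates $I_1(X)$.

When $\Delta_1\ne0$, let $\xi(X)$ be the moment functional of this triple. Explicitly,
\[
\xi(X)(h)=\omega\bigl(h(\bar Y)\bar Y\tilde u\bigr)\qquad(\deg h\le d-2),
\]
where $\tilde u\in M_0$ represents $u$, and $\omega$ is the last coordinate function of the basis $v_0,\dots,\bar Y^{n-2}v_0$. Say that $\xi$ has \emph{order at most $\rho$} if there is a nonzero polynomial $\psi$ of degree at most $\rho$ with $\xi(\psi h)=0$ whenever $\deg h\le d-2-\rho$. By the last formula, this holds as soon as there is a relation
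\begin{equation}\label{eq:relation}
\psi(\bar Y)\tilde u=\psi'(\bar Y)v_0,\qquad\psi\ne0,\quad\deg\psi\le\rho,\quad\deg\psi'\le\rho .
\end{equation}

\subsection{Coverage of the primes}
We construct an admissible point $\hat X_p$ for each prime in Table~\ref{tab:local}.

\begin{table}[ht]
\caption{Local solutions.}\label{tab:local}
\begin{tabular}{@{}llll@{}}
\toprule
Prime&Minimal polynomial of $A\bmod p$&Moment functional&Proof\\ \midrule
$p\mid n$&degree $\ge3$&order $\le1$&Lemma~\ref{lem:cubic}\\
$p\mid n$, $n$ not a power of $p$&degree $\le2$&order $\le n/3+5$&Lemma~\ref{lem:quadratic}\\
$p\nmid n$&arbitrary&zero&Lemma~\ref{lem:good}\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:cubic}
Let $p\mid n$, and suppose that $A\bmod p$ has minimal polynomial of degree at least three. Then there is an admissible point with $\Delta_1\equiv\pm1\pmod p$ that satisfies \eqref{eq:relation} with $\rho=1$.
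\end{lemma}

\begin{proof}
Here $A$ is not quadratic and $p\nmid q$. We first work over $\F_p$, where $u$ and $v$ are independent by (Z2). The maps $\pi_1,\pi_2$ induce surjections $M/\langle u\rangle\to M/\langle u,v\rangle$. By Lemma~\ref{lem:count}, some map is regular for both. Let $Y_2$ be its lift for $\pi_1$ with characteristic polynomial $\Psi/(t-1)$. Fix a complement to $\langle u\rangle$ containing $v$, and for a linear form $\phi$ on it put
\[
\bar Y=\begin{pmatrix}1&\phi\\0&Y_2\end{pmatrix}.
\]
The pencil $t\pi_2-\hat X$ sends $u$ to $-\pi_1u$, and it induces the regular pencil just chosen. So $\Delta_2\ne0$ for every $\phi$. The determinant $\Delta_1$ is a nonzero linear function of $\phi$.

Let $Y$ be the lift of $\bar Y$ with $Yz=z$ and $\chi(AY)=f$, given by \eqref{eq:second}. Then $Y(Az)=Az+\lambda z$ for some $\lambda$. The equation $\tr(AY)=0$ says that $\lambda+q^{-1}\phi(A^2z)$ is independent of $\phi$. By (Z2), $\lambda$ is therefore a nonconstant affine function of $\phi$. Since $p$ is odd, the hyperplanes $\Delta_1=1$ and $\Delta_1=-1$ are distinct, so we can choose $\phi$ with $\Delta_1=\pm1$ and $\lambda\ne0$. Then $\bar Y$ is cyclic with fixed space $\langle u\rangle$, and $\lambda\ne0$ shows that $Y$ is cyclic. So is $AY$, because $\Delta_2\ne0$.

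Lift $\hat X$ to $\Z_p$, keeping the equation $\hat Xu=\pi_1u$. Both $\Delta_i$ are units, so $Y(\hat X)$ is integral and reduces to the matrix above. Hence $\hat X$ is admissible. Finally, $(\bar Y-1)u\in\Z_pv$.
\end{proof}

In the next lemma we need $f\bmod p$ to have two coprime factors. Over fields, such splittings are the basis of Nielsen's product theorems \cite{Ni}.

\begin{lemma}\label{lem:quadratic}
Let $p\mid n$, and let $m<n$ be the $p$-part of $n$. Suppose that $A\bmod p$ has minimal polynomial of degree at most two. Then there is an admissible point $\hat X$ that satisfies \eqref{eq:relation} with $\rho=m+5$. If $A$ is quadratic, then $v=\hat Xv_0$ can be taken primitive and independent of $Av$.
\end{lemma}

\begin{proof}
We have $3\le m\le n/3$. Let $p^e$ be the $p$-part of $q$. If $e=0$, then $A\bmod p$ has its eigenvalues in $\F_p$, because $n$ is odd. One eigenspace then has dimension greater than $n/2$, and we redefine $a$ to be a lift of its eigenvalue. In all cases write $A=a+p^eB$ and $b=Bz$. Modulo $p$ and $z$, the vector $v_0$ is a nonzero multiple of $b$.

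\step1{A block triangular family}
Choose a direct summand $V_1\subset\Z_p^n$ of rank $m$, with basis $z,z_2,\dots,z_m$, subject to the following conditions.
\begin{itemize}
\item Modulo $p$ we have $b\notin V_1$. If $e=0$, then $Bz_i\equiv0\pmod p$ for $i\ge2$.
\item Over $\Q_p$, the vectors $Az$ and $Az_2$ are independent modulo $V_1$.
\item If $A$ is quadratic, then $z_3,\dots,z_m$ are eigenvectors of $A$.
\end{itemize}
This is possible. By (Z3), the vectors $z,Az,z_2,Az_2$ are independent for a generic $z_2$ in any residue class. Moreover, a quadratic $A$ has an eigenlattice of rank greater than $n/2$.

Let $V_2$ be a complement to $V_1$ containing $b$, identified with the quotient by $V_1$. Write $A=(A_{ij})$ in blocks. Then $A_{11}\equiv a\pmod p$ and $A_{21}=p^eB_{21}$, with $B_{21}z=b$. All $2\times2$ minors of $A_{21}$ vanish modulo $p^{e+1}$. Modulo $p$, the block $A_{22}$ is invertible and preserves $\langle b\rangle$. On $V_2/\langle b\rangle$ it satisfies a split polynomial of degree at most two.

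We can therefore choose a complete flag $E_1\subset E_2\subset\cdots$ of summands of $V_2$ that is invariant under $A_{22}$ modulo $p$, with $E_1$ spanned by the image of $v_0$. Having chosen $E_2$, we can make $E_6$ contain any two given vectors. If $A$ is not quadratic, we arrange that $Az\in V_1+E_6$. If $A$ is quadratic, we arrange that $A(V_1+E_2)\subseteq V_1+E_6$.

Let $H_1\in\GL(V_1)$ be a conjugate of the $m$-cycle that fixes $z$. Let $H_2\in\GL(V_2)$ be the companion matrix of $f/(t^m-1)$ in a basis adapted to the flag. For $T\in\Hom(V_2,V_1)$ define $Y$ by
\[
Y^{-1}=\begin{pmatrix}H_1^{-1}&T\\0&H_2^{-1}\end{pmatrix}.
\]
The two diagonal blocks have coprime characteristic polynomials modulo $p$, so $Y$ is conjugate to $\cc$. For every $T$ we have $\tilde u\in V_1+E_6$. Hence $\tilde u\equiv\theta(\bar Y)v_0\pmod{V_1}$ with $\deg\theta\le5$. This gives \eqref{eq:relation} with $\psi=t^m-1$ and $\psi'=\psi\theta$.

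\step2{The characteristic polynomial of $AY$}
Put $P_i=tH_i^{-1}-A_{ii}$. Modulo $p^{e+1}$, the polynomial $\chi(AY)=\det(tY^{-1}-A)$ equals a polynomial independent of $T$ plus $p^et\,\mathcal L(T)$, where
\[
\mathcal L(T)=\tr\bigl(\adj(P_1)\,T\adj(P_2)\,B_{21}\bigr).
\]

We compute $\mathcal L$ modulo $p$. The matrix $H_2A_{22}$ is invertible and Hessenberg with nonzero subdiagonal. So $b$ is a cyclic vector for it, and hence so is $H_2b$. It follows that the coordinates of $\adj(P_2)b$ span the polynomials of degree less than $n-m$. Also $\adj(P_1)z=(t-a)^{m-1}z$. Thus, as $\tau$ runs over $V_2^*$, the polynomial $\mathcal L(z\tau)$ runs over all multiples of $(t-a)^{m-1}$ of degree at most $n-2$.

Fix $\phi\in V_2^*$ with $\phi\adj(P_2(a))b\not\equiv0\pmod p$. The map $\sigma\mapsto\mathcal L(\sigma\phi)$ from $V_1$ to $\F_p[t]/(t-a)^m$ is $\F_p[t]$-linear when $t$ acts on $V_1$ as $aH_1$. Its composite with evaluation at $a$ is nonzero, because $\adj(P_1(a))$ has image $\langle z\rangle$. So this map is onto. Consequently $(\tau,\sigma)\mapsto\mathcal L(z\tau+\sigma\phi)$ maps onto the polynomials of degree at most $n-2$ over $\F_p$.

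Now $\chi(AY)-f$ is divisible by $p^et$. Given any $T_0$, Hensel's lemma therefore gives integral $\tau,\sigma$ such that
\begin{equation}\label{eq:T}
\chi(AY)=f\qquad\text{for }T=T_0+z\tau+\sigma\phi .
\end{equation}

We check that $AY$ is cyclic modulo $p$. If $e\ge1$, then $AY\equiv aY$. If $e=0$, then $A_{21}\equiv b\,z^*$, where $z^*$ is the $z$-coordinate on $V_1$. Let $(x_1,x_2)$ lie in the kernel of $\lambda Y^{-1}-A$, with $\lambda\in\overline\F_p$. The second block row confines $(z^*x_1,x_2)$ to a line. This pair determines $x_1$, since $\ker P_1(\lambda)\subseteq\langle z\rangle$. So the kernel has dimension at most one.

\step3{The condition $\Delta_2\ne0$}
Extend $\phi$ by zero on $V_1$. Let $\mu(t)$ be the determinant of $tY^{-1}-A$ as a map $\ker\phi\to\Q_p^n/\langle z\rangle$. It is the same for $T$ and $T_0$ in \eqref{eq:T}. If $\mu(\zeta)\ne0$ for every root $\zeta$ of $f$, then $z$ is cyclic for $AY$ over $\Q_p$, and so $\Delta_2\ne0$. Our choices of $H_1,T_0,\phi$ range over Zariski dense sets. So it suffices to fix $\zeta$ and to show, over $\overline\Q_p$, that $\mu(\zeta)\ne0$ for generic choices. Let $D$ be the map $\zeta Y^{-1}-A$ followed by reduction modulo $z$.

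First, $D$ is injective on $V_1$ for generic $H_1$. A vector $x_1$ in the kernel lies in $V_1\cap A^{-1}V_1$. This space has dimension at most $m-2$ and does not contain $z$. Moreover $\zeta H_1^{-1}x_1=Ax_1$ in $V_1/\langle z\rangle$. On this quotient, of dimension $m-1$, the operator $\zeta H_1^{-1}$ runs over a regular semisimple class. For a given line $\langle x_1\rangle$ the equation has codimension at least $m-2$ in the class, while the lines depend on at most $m-3$ parameters. This proves the claim.

Next, the second block row $(-A_{21},P_2(\zeta))$ is surjective. Indeed, by Step 2 the coordinates of $\adj(P_2)b$ have no common zero. Let $V_3$ be the kernel of this block row, of dimension $m$. Then $D$ maps $V_3$ to $V_1/\langle z\rangle$ and is injective on $V_3\cap V_1$. By varying $T_0$ we can change this map arbitrarily on a complement to $V_3\cap V_1$ in $V_3$. So $D$ is surjective for generic $T_0$. Its kernel is then a line not contained in $V_1$, and a generic $\phi$ does not vanish on it. Hence $\mu(\zeta)\ne0$.

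\step4{The remaining conditions}
We now have $Y$ and $AY$ conjugate to $\cc$, with $\Delta_2\ne0$. Make a small generic change of $T$; this amounts to conjugating $Y$ by an element of $1+\Hom(V_2,V_1)$. The component of $v_0$ in the $H_2$-part of $\bar Y$ is cyclic, and its component in $V_1/\langle z\rangle$ becomes generic. So $\Delta_1\ne0$. In the quadratic case $v=\hat Xv_0$ is primitive, and it is changed by a generic vector of $V_1$. Since $z_2$ is not an eigenvector of $A$ on $M$, neither is $v$.

Finally, restore the equation $\chi(AY)=f$ by a small change $Y\mapsto Y+z\tau$, using \eqref{eq:second}. This alters neither $\bar Y$ nor $Y\bmod p$.
\end{proof}

If $A$ is quadratic, we can now fix $v$. Choose a primitive $v\in M$ very close to each of the vectors $v_p$ given by Lemma~\ref{lem:quadratic} for $p\mid n$. For each such $p$, conjugate $\bar Y$ by an element close to $1$ that fixes $v_0$ and carries representatives of $v_p,Av_p$ to representatives of $v,Av$. The new point is admissible, has $\hat Xv_0=v$, and still satisfies \eqref{eq:relation}.

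\begin{lemma}\label{lem:good}
If $p\nmid n$, there is an admissible point with $\xi=0$.
\end{lemma}

\begin{proof}
The saturation of $\Z_pu+\Z_pv$ has rank two. So it contains a primitive vector $x_0$ that is proportional to neither $u$ nor $v$ modulo $p$. By Lemma~\ref{lem:count}, there is a map $X$ over $\Z_p$ with $Xx_0=0$ that is regular for $\pi_1$ and $\pi_2$. Then $Xu\in\Q_pXv$, and therefore $\xi(X)=0$. In the quadratic case, extend $X$ to an integral $\hat X$ with $\hat Xv_0=v$.

The lift $\bar Y$ with $\chi(\bar Y)=\Psi$ is integral. For any integral lift $Y$ of $\bar Y$ that fixes $z$, we have $\chi(AY)\equiv t^n-a^n\equiv f\pmod q$. So \eqref{eq:second} shows that $Y(\hat X)$ is integral. Since $f$ is separable modulo $p$, the point is admissible.
\end{proof}

\section{From local to integral solutions}\label{sec:global}

\begin{theorem}\label{thm:global}
Let $n$ be odd and sufficiently large, and let $A\in\SL_n(\Z)$. If $n$ is a power of a prime $p$, assume that $A\bmod p$ has minimal polynomial of degree at least three. Then $A\in C^2$.
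\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rankone} we may assume that $\rank(A-\lambda)\ge2$ for all $\lambda$. Table~\ref{tab:local} then gives an admissible point $\hat X_p$ for every prime $p$. Let $X_p$ be the corresponding map on $M$, and let $Y_p=Y(\hat X_p)$. Put $\rho=k-L$, with $L$ as in Proposition~\ref{prop:path}. Since $n$ is large, $\rho\ge n/3+5$. So every $\xi(X_p)$ has order at most $\rho$, and $\xi(X_p)=0$ for $p\nmid n$.

\step1{Local generators}
Choose isomorphisms $\gamma_p$ and $\gamma'_p$ from $\Z_p[t]/(f)$ to $\Z_p^n$ that carry $t$ to $Y_p$ and to $AY_p$ respectively. Let $\bar\gamma_p\colon\Z_p[t]/(\Psi)\to M_0\otimes\Z_p$ be the map induced by $\gamma_p$. By Lemma~\ref{lem:norm} we can arrange that
\[
\gamma_p(\Psi)=z,\qquad\det\bar\gamma_p=\eta,\qquad\det\gamma'_p=1,
\]
with a sign $\eta$ independent of $p$. If $n$ is not a prime power, we take $\eta=1$. Otherwise we take the sign of $\Delta_1$ in Lemma~\ref{lem:cubic}, and at that prime we start from a $\gamma_p$ with $\bar\gamma_p(1)=v_0$. Put $\theta_{1,p}=\bar\gamma_p^{-1}v_0$ and $\theta_{2,p}=(\gamma'_p)^{-1}z$. Then
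\[
\Delta_1(X_p)=\eta\Nm\theta_{1,p},\qquad q^{n-1}\Delta_2(X_p)=\Nm\theta_{2,p}.
\]

Let $(\hat X,\theta_1,\theta_2)$ be close to $(\hat X_p,\theta_{1,p},\theta_{2,p})$, and let $Y=Y(\hat X)$. There are unique isomorphisms $\gamma,\gamma'$ over $\Q_p$ that carry $t$ to $Y$ and to $AY$ and satisfy
\begin{equation}\label{eq:gamma}
\gamma(\Psi)=z,\qquad\bar\gamma(\theta_1)=v_0,\qquad\gamma'(\theta_2)=z .
\end{equation}
They depend continuously on the data. Fix neighbourhoods $\mathcal O_p$ of $X_p$ and $\mathcal N_{i,p}$ of $\theta_{i,p}$ on which $\gamma,\gamma'\in\GL_n(\Z_p)$. In the quadratic case we also fix such a neighbourhood of the further row of $\hat X_p$; that row plays no part until Step 6. Shrink $\mathcal O_p$ so that $q^{n-1}\Delta_2(\mathcal O_p)$ lies in the open set $\Nm(\mathcal N_{2,p})$.

The values of $(\xi,\Delta_1)$ on $\mathcal O_p$ contain an open neighbourhood $\Omega_p$ of $(\xi(X_p),\Delta_1(X_p))$. To see this, take an invertible lift of $X_p$ for $\pi_1$, and conjugate it by an element $g$ close to $1$ with $gv=v$. This multiplies $\Delta_1$ by $\det g$, and replaces $u$ by $g^{-1}u$ in the definition of $\xi$. The functional $\xi$ is a surjective linear function of $u$. Since $u$ and $v$ are independent, $g^{-1}u$ and $\det g$ can be prescribed freely near $u$ and $1$.

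\step2{A family of rows}
We use the coordinate $s=1/(1-t)$ on $\mathbb P^1$. The points $t=\infty,0,1$ become $s=0,1,\infty$. A form $h(t)$ of degree $j$ becomes the polynomial $s^jh(1-1/s)$. The formula of Lemma~\ref{lem:triple}(c) keeps its shape. For coprime polynomials $\alpha,\beta$ in $s$, define
\[
\xi_{\alpha,\beta}(h)=\sum_{\alpha=0}\res\frac{h\,ds}{\alpha\beta}\qquad(\deg h\le d-2).
\]
If $\beta\beta^*\equiv1\pmod\alpha$, this is the coefficient of $s^{-1}$ in the expansion of $h\beta^*/\alpha$ at infinity.

For parameters $b_i,\sigma$ and nonzero parameters $c_i,\ell$, put
\begin{equation}\label{eq:model}
\binom{\alpha_1}{\beta_1}=\begin{pmatrix}1&0\\0&c_0\end{pmatrix}\prod_{i=1}^{\rho-1}\begin{pmatrix}s-b_i&c_i\\1&0\end{pmatrix}\binom{s-\sigma}{\ell},\qquad
\binom\alpha\beta=G_0\binom{\alpha_1}{\beta_1}.
\end{equation}
Then $\alpha$ has degree $k$ and leading coefficient $\pm1$, and $\deg\beta<k$.

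\emph{Let $p\mid n$ and $\ell=\Delta_1(X_p)$. We claim that there are values in $\Q_p$ of the other parameters, and a scalar $\kappa\ne0$, such that $(\kappa\xi_{\alpha,\beta},\ell)\in\Omega_p$.}

Consider the pairs consisting of a nonzero form of degree $\rho$, up to scalars, and a functional that kills its multiples. They form a vector bundle of rank $\rho$ over $\mathbb P^\rho$. Since $\xi(X_p)$ has order at most $\rho$, it comes from a $\Q_p$-point of this bundle. A general point is $(\alpha_1,\xi_{\alpha_1,\beta_1})$, with $\alpha_1$ monic of degree $\rho$ and $\beta_1$ general of smaller degree. By Euclid's algorithm, such a general pair has the form \eqref{eq:model} with the given $\ell$. So we can make $\xi_{\alpha_1,\beta_1}$ arbitrarily close to $\xi(X_p)$.

Now replace $c_0$ by $\varepsilon c_0$, so that $(\alpha,\beta)^T=G_0(\alpha_1,\varepsilon\beta_1)^T$. Write $\alpha_1\alpha_1^*+\beta_1\beta_1^*=1$ and $G_0=(g_{ij})$. We may take $\beta^*=\varepsilon^{-1}g_{11}\beta_1^*-g_{12}\alpha_1^*$, and then
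\[
\frac{\varepsilon\beta^*}{\alpha}=\frac{g_{11}\beta_1^*-\varepsilon g_{12}\alpha_1^*}{g_{11}\alpha_1+\varepsilon g_{12}\beta_1}\longrightarrow\frac{\beta_1^*}{\alpha_1}\qquad(\varepsilon\to0),
\]
coefficient by coefficient at infinity. Thus $\varepsilon\xi_{\alpha,\beta}\to\xi_{\alpha_1,\beta_1}$, which proves the claim. Denote the value of $\sigma$ so obtained by $\sigma_p$.

\step3{The set $S$ and a global row}
By weak approximation we may take $b_i,c_i,\kappa$ to be rational and the same for all $p\mid n$. Choose a finite set $S$ of primes such that, over $R=\Z[1/S]$,
\begin{itemize}
\item the $b_i$ lie in $R$, and $2,n,q,\kappa$ and the $c_i$ are units;
\item the vectors $u$ and $v$ span a direct summand of $M\otimes R$.
\end{itemize}
We also include in $S$ all primes up to a bound $p_0(n)$, to be specified in Step 4.

For $p\in S$ with $p\nmid n$, put $\sigma_p=0$. Multiply $\kappa$ by a high power of the product of these primes, chosen close to $1$ at the primes dividing $n$. Since $\xi(X_p)=0$ for $p\nmid n$, we obtain
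\begin{equation}\label{eq:Omega}
(\kappa\xi_{\alpha,\beta},\ell)\in\Omega_p\qquad\text{for every }p\in S,
\end{equation}
whenever $(\sigma,\ell)$ is close enough to $(\sigma_p,\Delta_1(X_p))$.

Apply Theorem~\ref{thm:SA} to choose $\theta_1\in R[t]/(\Psi)$ very close to $\theta_{1,p}$ for all $p\in S$, and such that $\gcd(\theta_1,\Psi)$ has degree at most one modulo every prime outside $S$. The excluded set is a union of subspaces of codimension two. Then $R[t]/(\theta_1,\Psi)$ is a quotient of $R$, so
\[
(\theta_1,\Psi)=(\ell_1,t-\zeta_1),\qquad\ell_1=\eta\Nm\theta_1,
\]
for some $\zeta_1\in R$. Both $\zeta_1$ and $1-\zeta_1$ are units modulo $\ell_1$, because $\Psi(0)=1$ and $\Psi(1)=n$. In \eqref{eq:model} take $\ell=\ell_1$, and take $\sigma\in R$ close to all the $\sigma_p$ with $\sigma\equiv(1-\zeta_1)^{-1}\pmod{\ell_1}$.

The common zero scheme of $\alpha$ and $\beta$ on $\mathbb P^1_R$ is defined by $(\ell_1,s-\sigma)$, that is, by $(\ell_1,t-\zeta_1)$. It does not meet $s=0$ or $s=1$, and $\Res(\alpha,\beta)\in\ell_1R^\times$. Scaling $\alpha,\beta$ by $\mu_1,\mu_2$ divides $\xi$ by $\mu_1\mu_2$ and multiplies the resultant by $\mu_1^{k+1}\mu_2^k$. So there are $\mu_1,\mu_2\in R^\times$ such that
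\[
y^0=(\mu_1\alpha,\mu_2\beta)
\]
is the row of a triple with moment functional $\kappa\xi_{\alpha,\beta}$ and $\Delta=\ell_1$. By \eqref{eq:Omega} and Lemma~\ref{lem:triple}(d), for each $p\in S$ there is a point $X'_p\in\mathcal O_p$ whose triple is balanced and has row $y^0$. From now on $y^0$ and the $X'_p$ are fixed.

\step4{The second pencil}
\emph{There is a map $X$ over $R$, arbitrarily close to $X'_p$ for all $p\in S$, whose triple is balanced and for which $I_2(X)=(\theta_2,f)$ with $\theta_2\in\mathcal N_{2,p}$ for all $p\in S$.}

For $p\in S$ choose a point of $\mathcal N_{2,p}$ with norm $q^{n-1}\Delta_2(X'_p)$. As in Step 3, choose $\theta_2\in R[t]/(f)$ very close to these points, with
\[
(\theta_2,f)=(\ell_2,t-\zeta_2),\qquad\ell_2=q^{1-n}\Nm\theta_2 .
\]
Then $\zeta_2$ is a unit modulo $\ell_2$. After multiplication by a scalar close to $1$, each $X'_p$ has $\Delta_2=\ell_2$.

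Take a basis of $M$ of volume one that begins with $u$. Let $H$ be an upper Hessenberg matrix in this basis, with subdiagonal $(1,\dots,1,\ell_2)$ and last diagonal entry $\zeta_2$. Let $\mathcal G\cong\SL_{\nu-1}\times\mathbb A^{\nu-1}$ be the stabilizer of $u$ in $\SL(M)$, and put
\[
X_g=\pi_2\,gHg^{-1}\qquad(g\in\mathcal G).
\]
Then $I_2(X_g)=(\ell_2,t-\zeta_2)$. Over a field in which $\ell_2\ne0$, the map $g\mapsto X_g$ is a bijection onto $\{\Delta_2=\ell_2\}$, as one sees by taking nilpotent lifts. It remains to check that Theorem~\ref{thm:SA} applies to the set $\mathcal U$ of those $g$ for which the triple of $X_g$ is defined and balanced.

Work over an algebraically closed field in which $u$ and $v$ are independent. Call $X$ bad if its triple is undefined or unbalanced. The bad set is stable under scalars, and we claim that it has codimension at least two. The stabilizer of $v$ is transitive on the possible $u$, so we may let $u$ vary. Outside a set of codimension two, $X$ is surjective and $v,\dots,\tilde X^rv$ are independent. Once $W$ and $w$ are given, the map $Z\bmod w$ is arbitrary, and $x$ is a surjective linear function of $u$. So the claim follows from Lemma~\ref{lem:triple}(a).

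If $\ell_2\ne0$ in the field, it follows that the complement of $\mathcal U$ has codimension at least two. If $\ell_2=0$, then the $X_g$ are exactly the maps for which $u$ generates a hyperplane under a lift for $\pi_2$, with eigenvalue $\zeta_2\ne0$ on the quotient. Their scalar multiples are dense in the hypersurface $\{\Delta_2=0\}$, so they are not all bad.

Thus $\mathcal U$ is geometrically nonempty modulo every $p\notin S$. Its complement is defined by equations whose degrees are bounded in terms of $n$. Hence $\mathcal U(\F_p)\ne\varnothing$ once $p$ exceeds a bound $p_0(n)$ that depends only on $n$. Theorem~\ref{thm:SA} now gives $X$.

\step5{The first pencil}
Let $y$ be the row of the triple of $X$. Up to \eqref{eq:U}, the row and the basis \eqref{eq:horner} depend continuously on $X$. Since $R$ is dense in $\prod_{p\in S}\Q_p$, we may adjust $y$ by \eqref{eq:U} over $R$. We can thus assume that, at each $p\in S$, the row $y$ is close to $y^0$ and the basis is close to that of $X'_p$.

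The vector $y(\infty)$ is primitive. So is the value of $y$ at $t=0$: this follows from \eqref{eq:horner} and Lemma~\ref{lem:triple}(b), because $Zu\equiv x\pmod w$. The corresponding values of $y^0$ are primitive by Step 3.

Suppose that a primitive vector of $R^2$ is very close to a fixed primitive vector at every $p\in S$. Then it is the image of the fixed vector under an element of $\SL_2(R)$ that is close to $1$ at every $p\in S$. Indeed, take any element of $\SL_2(R)$ that maps one vector to the other, and correct it by an element of the stabilizer of the fixed vector, which is isomorphic to $R$.

Let $Q$ be a high power of $\prod_{p\in S}p$. Having fixed $Q$, take $X$ sufficiently close to the $X'_p$ in Step 4. By the last paragraph there are $B_0,B_1\in\Gamma(Q^2)$ such that, for $i=0,1$, the value of $y^T$ at $s=i$ is $\diag(\mu_1,\mu_2)B_i(\alpha_1(i),\beta_1(i))^T$. Let $G$ be given by Proposition~\ref{prop:path}, and define $y'$ by
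\[
y'^{\,T}=\diag(\mu_1,\mu_2)\,G\binom{\alpha_1}{\beta_1}.
\]
This pair of forms agrees with $y$ at $t=0$ and at $t=\infty$. It is close to $y^0$ at every $p\in S$, since $G\equiv G_0\pmod Q$. Since $G$ is dominant of degree $L$, the zero scheme of $y'$ is again defined by $(\ell_1,t-\zeta_1)$.

By Lemma~\ref{lem:triple}(b), there is $\tau\in N^*$ such that $(Z+x\tau;w,x)$ has row $y'$. The constant terms have not changed, so $\tau(u)=0$. Regard $\tau$ as a form on $M$ that vanishes on $W$, and put
\[
X''=X(1+u\tau).
\]
The triple of $X''$ is $(Z+x\tau;w,x)$, so $I_1(X'')=(\theta_1,\Psi)$. On the other hand,
\[
t\pi_2-X''=(t\pi_2-X)(1+u\tau),
\]
and $1+u\tau$ is invertible. So $I_2(X'')=(\theta_2,f)$. Finally, if $Q$ is divisible enough and $X$ is close enough to the $X'_p$, then $\tau$ is so small that $X''\in\mathcal O_p$ for all $p\in S$.

\step6{The two conjugates of $\cc$}
Let $\hat X$ correspond to $X''$. In the quadratic case, choose its further row over $R$ and close to that of $\hat X_p$ for all $p\in S$. By Lemma~\ref{lem:pole} and \eqref{eq:pole}, the lift $\bar Y$ with $\chi(\bar Y)=\Psi$ is defined over $R$. Let $Y$ be any lift of $\bar Y$ over $R$ that fixes $z$. Since $q$ is a unit, $I_2$ is the Fitting ideal of $R^n/R[AY]z$. So it contains $\chi(AY)$. It also contains $f$, and $t$ is a unit modulo $I_2$. Hence $(\chi(AY)-f)/t\in I_2$. By Lemma~\ref{lem:pole} and \eqref{eq:second}, the matrix $Y=Y(\hat X)$ is therefore defined over $R$.

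Since $n\in R^\times$, the ring $\Lambda=R[t]/(f)$ is a product of Dedekind domains. So $AY$ makes $R^n$ an invertible $\Lambda$-module. Its quotient by $\Lambda z$ has Fitting ideal $\theta_2\Lambda$, and hence $R^n=\theta_2^{-1}\Lambda z$. In the same way, $\theta_1^{-1}v_0$ generates $M_0\otimes R$ under $\bar Y$. Thus the maps $\gamma$ and $\gamma'$ defined by \eqref{eq:gamma} lie in $\GL_n(R)$. By Step 1 they lie in $\GL_n(\Z_p)$ for every $p\in S$, and so they lie in $\GL_n(\Z)$. Therefore $Y$ and $AY$ belong to $C$, and $A=(AY)Y^{-1}\in C^2$.
\end{proof}

\section{The obstruction in prime power degree}

\begin{theorem}\label{thm:obstruction}
Let $n=p^j$, where $p$ is an odd prime and $j\ge1$. Then $\SL_n(\Z)$ is not the square of a conjugacy class.
\end{theorem}

\begin{proof}
Suppose that $D^2=\SL_n(\Z)$, where $D$ is the class of a matrix $Y_0$. Then $D=D^{-1}$. Let $\ell\equiv1\pmod n$ be a prime, and let $\zeta\in\F_\ell$ have order $n$. The scalar matrix $\zeta$ lifts to $\SL_n(\Z)$, so $Y_0$ is conjugate to $\zeta Y_0$ modulo $\ell$. Thus $\chi(Y_0)\equiv f\pmod\ell$ for infinitely many $\ell$, and $\chi(Y_0)=f$. By density and compactness, every $A\in\SL_n(\Z_p)$ admits an $\SL_n(\Z_p)$-conjugate $Y$ of $Y_0$ with $\chi(AY)=f$.

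Put $a=1+p$, so that $a^n-1$ has valuation $j+1$. For $e\in\{j,j+1\}$, choose a primitive column $x$ and a primitive row $\phi$ over $\Z_p$ with
\[
\phi x=\lambda,\qquad\text{where }\lambda=p^{-e}(a^{1-n}-a).
\]
Then $A=a+p^ex\phi$ has determinant one. For the corresponding $Y$ we have $Y^n=1$, and so
\[
t^n-1=\chi(AY)=t^n-a^n-p^e\sum_{i=1}^{n}a^{i-1}t^{n-i}\,\phi Y^ix .
\]
Hence $\phi Y^ix=0$ for $0<i<n$. In other words, the matrix $(\phi Y^{-i}\cdot Y^{i'}x)_{0\le i,i'<n}$ is the scalar $\lambda$.

For $e=j+1$ the number $\lambda$ is a unit, so the vectors $Y^ix$ form a basis. Thus $Y_0$ makes $\Z_p^n$ a free module over the local ring $\Lambda=\Z_p[t]/(f)$.

Now take $e=j$, so that $\lambda$ has valuation one. Identify $\Z_p^n$ with $\Lambda$ by means of $Y$. Identify $\Lambda$ with its dual by means of the coefficient of $1$ in a product. Then $x$ and $\phi$ are primitive elements of $\Lambda$ whose product is $\lambda$. Evaluating at $t=1$, we see that one of them is a unit of $\Lambda$. The other is then divisible by $p$, a contradiction.
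\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Theorem~\ref{thm:global}. Let $n$ be a power of $p$. The first assertion of (b) is Theorem~\ref{thm:obstruction}, and the second follows from Theorem~\ref{thm:global}.

For the last assertion, let $A\in\SL_n(\Z)$. It suffices to find $Y\in C$ such that $YA\bmod p$ has minimal polynomial of degree at least three, since then $A\in Y^{-1}C^2\subseteq C^3$. If $A$ is scalar modulo $p$, take $Y=\cc$. Otherwise choose $x_2\in\F_p^n$ that is not an eigenvector of $A$. Then choose $x_1$ and $x_3$ so that both $x_1,x_2,x_3$ and $Ax_1,x_2,Ax_2,x_3$ are linearly independent. Some $g\in\SL_n(\Z)$ has its first four columns congruent to the latter four vectors. For $Y=g\cc g^{-1}$ we have $YAx_1=x_2$ and $YAx_2=x_3$ modulo $p$, as required.
\end{proof}

\end{document}
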